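# A short proof of the Delarue–Menozzi error bound for quasi-linear parabolic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue and Menozzi (2006) proved an error bound for a fully discrete probabilistic scheme for quasi-linear parabolic equations. We reprove it, for the same scheme and under the same hypotheses, by a pointwise backward induction that looks at one time step only. The proof uses no path of the approximating Markov chain, no martingale representation and no stopping time. It also sharpens the bound: the error due to truncating the grid decays exponentially rather than polynomially.

## 1. Setting and results

### The equation

Fix $T>0$ and consider, on $[0,T)\times\mathbb R^d$,

$$
\partial_tu+b(x,u,v)\cdot\nabla u+\tfrac12\operatorname{tr}\big(\sigma\sigma^*(x,u)\nabla^2u\big)+f(x,u,v)=0,\qquad u(T,\cdot)=H, \tag{1}
$$

where $v=\sigma(x,u)^*\nabla u$. We make Assumption (A) of [DM06]: for some $K$ and some $\alpha\in(0,1)$, the functions $b,f,\sigma$ are $K$-Lipschitz, $\|H\|_{C^{2+\alpha}}\le K$, and

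$$
|b(x,y,z)|+|f(x,y,z)|\le K(1+|y|+|z|),\qquad |\sigma(x,y)|\le K(1+|y|),\qquad \sigma\sigma^*\ge K^{-1}I_d .
$$

Here $\sigma$ is a $d\times d$ matrix.

Like [DM06, §2.3], we take from classical parabolic theory [LSU, MPY] the existence and regularity of the function to be approximated:

> Equation (1) has a unique solution $u\in C^{1,2}([0,T]\times\mathbb R^d)$ with $u,\nabla u,\nabla^2u,\partial_tu$ bounded. The gradient $\nabla u$ is $\frac12$-Hölder in $t$. All these bounds depend only on $d,T,K,\alpha$.

This fact does not involve the scheme. Apart from textbook probability, it is the only outside result we use.

Write $b^u=b(x,u,v)$, $f^u=f(x,u,v)$ and $\sigma^u=\sigma(x,u)$, viewed as functions of $(t,x)$. Then

$$
u,\ v,\ b^u,\ f^u,\ \sigma^u\ \text{ are bounded, Lipschitz in }x\text{ and }\tfrac12\text{-Hölder in }t. \tag{2}
$$

### The scheme

*Time.* Let $h=T/N$ and $t_k=kh$.

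*Quantization.* Fix $p\ge2$ and write $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm. Let $Z$ be a standard Gaussian vector in $\mathbb R^d$, and let $\xi$ be its nearest-point projection on a set $\Lambda$ of $M$ points. We assume

$$
\|\xi-Z\|_{2p}\le K_p\,\varepsilon,\qquad \varepsilon:=M^{-1/d}. \tag{3}
$$

This is the standing assumption (3.8) of [DM06], which is made there for every exponent.

*Space.* Let $\delta>0$, $R>0$ and $\rho\in[1,\infty]$. Put

$$
L=\delta\lfloor (R+\rho)/\delta\rfloor,\qquad \mathcal C=\delta\mathbb Z^d\cap[-L,L]^d,\qquad \mathcal C_0=\delta\mathbb Z^d\cap[-R,R]^d,
$$

with $L=\infty$ if $\rho=\infty$. The map $\Pi:\mathbb R^d\to\mathcal C$ rounds each coordinate $a_i$ to $\delta\lfloor a_i/\delta+\frac12\rfloor$ and then clips it to $[-L,L]$. Thus $\Pi(a)$ is a point of $\mathcal C$ nearest to $a$, and $\Pi$ is constant on each *cell* $y+[-\delta/2,\delta/2)^d$, $y\in\delta\mathbb Z^d$.

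*Recursion.* Start from $\bar u_N=H$ and $\bar v_N=\sigma(\cdot,H)^*\nabla H$ on $\mathcal C$. For $k<N$ and $x\in\mathcal C$, define in turn

$$
\begin{aligned}
\Sigma&=\sigma(x,\bar u_{k+1}(x)), & X^0&=\Pi(x+\sqrt h\,\Sigma\xi),\\
\hat v_k(x)&=\mathbb E\,\bar v_{k+1}(X^0), & \mu&=b(x,\bar u_{k+1}(x),\hat v_k(x)),\\
X&=\Pi(x+h\mu+\sqrt h\,\Sigma\xi),\qquad & \bar v_k(x)&=h^{-1/2}\,\mathbb E[\bar u_{k+1}(X)\,\xi],
\end{aligned}
$$

$$
\bar u_k(x)=\mathbb E\,\bar u_{k+1}(X)+h f(x,\bar u_{k+1}(x),\bar v_k(x)).
$$

This is Algorithm 3.1 of [DM06]. There the last step, $k=0$, is evaluated only on $\mathcal C_0$, which changes none of the values. We suppress the dependence of $\Sigma,\mu,X^0,X$ on $(k,x)$.

### The known result

**Theorem A** ([DM06, Theorem 4.1]). *If $h$ is small enough, $\delta^2<h$, $M^{-2/d}<h$ and $\rho\ge1$, then*

$$
\sup_{x\in\mathcal C_0}|\bar u_0(x)-u(0,x)|^2\le C\Big[h+\frac{\delta^2}{h^2}+\frac{R^2}{(R+\rho)^2}+\frac{M^{-2/d}}{h}+\mathcal E_{\rm grad}^2\Big],
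$$

*where $\mathcal E_{\rm grad}=h^{p/2+d/4-1/2}M^{-p/d}\delta^{-p-d/2}$.*

The only proof I know of is the original one, in §§6–8.2 of [DM06]. It extends the Markov chain of the scheme to continuous time and represents the numerical solution through the martingale representation theorem. It then proves a stability estimate up to an exit time, compares two transition kernels cell by cell, and bounds the moments and exit probability of the chain. It ends with a refined Gronwall argument over random initial conditions. The details of the kernel comparison and of the Gronwall argument are deferred to a longer electronic version.

Related later work treats other schemes. These include an interpolated scheme with a better rate [DM08], Markovian iterations under weak-coupling, monotonicity or contraction conditions [BZ, HO], and a deep BSDE method [BF].

### What is new

From now on, $C$ denotes a constant depending only on $d,T,K,\alpha,p,K_p$. It may change from line to line. Put

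$$
\kappa=\frac{\sqrt h\,\varepsilon}{\delta},\qquad \mathcal E=\sqrt h+\frac\delta h+\frac{\varepsilon}{\sqrt h}+\frac{\kappa^p}{\sqrt h}.
$$

**Theorem 1.** *If $h\le1$, $\delta^2\le h$ and $\varepsilon^2\le h$, then*

$$
\max_{0\le k\le N}\ \sup_{x\in\mathcal C_0}|\bar u_k(x)-u(t_k,x)|^2\le C\,(\mathcal E^2+\mathrm e^{-\rho}).
$$

Theorem 1 implies Theorem A, because

$$
\frac{\kappa^p}{\sqrt h}=\Big(\frac{\delta^2}h\Big)^{d/4}\mathcal E_{\rm grad}\le\mathcal E_{\rm grad},
\qquad
\mathrm e^{-\rho}\le\frac{2}{(1+\rho)^2}\le 2\max(1,R^{-2})\,\frac{R^2}{(R+\rho)^2}.
$$

In [DM06, §3.4] the radius $R$ is fixed once and for all. The constant obtained here for Theorem A is uniform over $R\ge1$. No constant in Theorem A can be uniform as $R\to0$ (Remark 2), whereas the constant in Theorem 1 does not depend on $R$.

The exponential truncation term resolves a difficulty described in [DM06, §9.1], where only polynomial decay is obtained because the numerical drift is not known to be bounded. Exponential localization bounds for linear equations can be found in [GG].

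The main contribution is the proof. Define the errors and their *energy* by

$$
e_k=\bar u_k-u(t_k,\cdot),\qquad w_k=\bar v_k-v(t_k,\cdot),\qquad F_k=e_k^2+\tfrac h4|w_k|^2 .
$$

We show by backward induction that $F_k$ lies below an explicit barrier at every grid point. The term $\frac h4|w_{k+1}|^2$ in the induction hypothesis absorbs the error in the drift at step $k$. Near the boundary the barrier is so large that there is nothing to prove. These two observations replace all of the pathwise analysis.

Several ingredients are borrowed. One-step energy inequalities like Lemma 2 are standard for backward SDE schemes; see [BZ, Lemma 3.3]. Applying Itô's formula to $u$ along the approximate dynamics follows [MPY, DM06]. The idea of comparing $X^0$ with $X$ by a Gaussian shift is from [DM06]; Lemma 3 carries it out by a short averaging argument. Barriers are a classical tool for parabolic equations.

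The hypotheses of Theorem 1 are in force in §§2–4.

## 2. An energy inequality

We use the following lemma twice, first for the numerical solution and then for its error.

**Lemma 2.** *Let $Y$ be a real random variable, $y\in\mathbb R$, $z\in\mathbb R^d$, $S,q\ge0$ and $\gamma\ge1$. Suppose that*

$$
\|Y\|_2+\sqrt h\,q\le\gamma S,\qquad |y-\mathbb EY|\le\gamma h(S+q+|z|),\qquad \big|\sqrt h\,z-\mathbb E[YZ]\big|\le\gamma\sqrt h\,S .
$$

*Then, with $C_\gamma$ depending only on $\gamma$,*

$$
y^2+\tfrac h4|z|^2\le\mathbb E[Y^2]+C_\gamma\,hS(S+q).
$$

*Proof.* The variables $1,Z_1,\dots,Z_d$ are orthonormal, so Bessel's inequality gives

$$
(\mathbb EY)^2+|\mathbb E[YZ]|^2\le\mathbb E[Y^2].
$$

Since $h\le1$, the hypotheses give in turn $\sqrt h|z|\le2\gamma S$, then $|y-\mathbb EY|\le4\gamma^2S$, then $|y+\mathbb EY|\le6\gamma^2S$. By the second and third hypotheses, therefore,

$$
y^2\le(\mathbb EY)^2+6\gamma^3hS(S+q+|z|),\qquad \tfrac h2|z|^2\le|\mathbb E[YZ]|^2+\gamma^2hS^2 .
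$$

Add these, and use Bessel's inequality and $6\gamma^3S|z|\le\frac14|z|^2+36\gamma^6S^2$. ∎

**A priori bounds.** Let $m_k=1+\sup_{\mathcal C}\bar u_k^2$. Apply Lemma 2 with

$$
Y=\bar u_{k+1}(X),\qquad y=\bar u_k(x),\qquad z=\bar v_k(x),\qquad S^2=m_{k+1},\qquad q=0.
$$

The first hypothesis is clear, and the second is the linear growth of $f$. The third holds because $|\mathbb E[Y(\xi-Z)]|\le C\varepsilon S\le C\sqrt h\,S$. We get

$$
1+\bar u_k(x)^2+\tfrac h4|\bar v_k(x)|^2\le(1+Ch)\,m_{k+1}.
$$

Hence $m_k\le \mathrm e^{CT}m_N\le C$. Since $\hat v_k(x)$ is an average of values of $\bar v_{k+1}$, Assumption (A) now gives, for all $k$ and $x$,

$$
|\bar u_k|+\sqrt h\,|\bar v_k|\le C,\qquad \sqrt h\,|\hat v_k|+\sqrt h\,|\mu|+|\Sigma|+|\Sigma^{-1}|\le C. \tag{4}
$$

We also record the size of one step. By (3), $\mathbb E|\xi|\le C$, so $\Lambda$ contains a point $a_0$ with $|a_0|\le C$. As $|\xi-Z|\le|a_0-Z|$, we have $|\xi|\le C(1+|Z|)$. For $x\in\mathcal C$, the nearest-point property gives $|\Pi(x+a)-(x+a)|\le|a|$, and so $|\Pi(x+a)-x|\le 2|a|$. Therefore

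$$
|h\mu+\sqrt h\,\Sigma\xi|+|X-x|+|X^0-x|\le C\sqrt h\,(1+|Z|). \tag{5}
$$

## 3. Comparing the steps with and without drift

Let

$$
G^0=x+\sqrt h\,\Sigma Z,\qquad G=x+h\mu+\sqrt h\,\Sigma Z
$$

be the Gaussian counterparts of $X^0$ and $X$.

**Lemma 3.** *For every bounded $\psi:\mathcal C\to[0,\infty)$,*

$$
\mathbb E\,\psi(X^0)\le C\big(\|\psi(X)\|_2+\kappa^p\sup\psi\big).
$$

*Proof.* Let $g^+(a)$ and $g^-(a)$ be the maximum and the minimum of $\psi\circ\Pi$ on the cube $a+[-\delta/4,\delta/4]^d$.

By (3), (4) and Markov's inequality, the event $\{|\sqrt h\,\Sigma(\xi-Z)|>\delta/4\}$ has probability at most $\min(1,C\kappa^{2p})$. Outside this event, $\psi(X^0)\le g^+(G^0)$ and $g^-(G)\le\psi(X)$. Hence

$$
\mathbb E\,\psi(X^0)\le\mathbb E\,g^+(G^0)+C\kappa^p\sup\psi,\qquad \|g^-(G)\|_2\le\|\psi(X)\|_2+C\kappa^p\sup\psi .
$$

It remains to show that $\mathbb E\,g^+(G^0)\le C\|g^-(G)\|_2$.

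The number $g^+(a)$ is the value of $\psi\circ\Pi$ on some cell whose centre $y$ satisfies $|y-a|_\infty\le3\delta/4$. So $g^-$ equals $g^+(a)$ on the cube $y+(-\delta/4,\delta/4)^d$, which lies in $a+[-\delta,\delta]^d$. Since $g^-\ge0$,

$$
g^+(a)\le(2/\delta)^d\int_{[-\delta,\delta]^d}g^-(a+r)\,dr. \tag{6}
$$

For $r\in[-\delta,\delta]^d$, put $\theta=h^{-1/2}\Sigma^{-1}(r-h\mu)$. Then $|\theta|\le C$, by (4) and $\delta\le\sqrt h$. Replacing $Z$ by $Z+\theta$ turns $G$ into $G^0+r$. The Gaussian shift formula and the Cauchy–Schwarz inequality give

$$
\mathbb E\,g^-(G^0+r)=\mathbb E\big[g^-(G)\,\mathrm e^{\theta\cdot Z-|\theta|^2/2}\big]\le \mathrm e^{|\theta|^2/2}\,\|g^-(G)\|_2 .
$$

To conclude, put $a=G^0$ in (6) and take expectations. ∎

## 4. Proof of Theorem 1

By (2) and (4), there is a constant $A\ge1$, depending on the same quantities as $C$, such that $F_k\le A$ on $\mathcal C$ for all $k$. Define

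$$
\varphi(x)=2\mathrm e^{1-L}\sum_{i=1}^d\cosh x_i,\qquad \Psi_k(x)=A\,(1+\lambda h)^{N-k}\big(\mathcal E^2+\varphi(x)\big),
$$

with $\varphi=0$ if $L=\infty$. The constant $\lambda>0$ is chosen at the end, and no constant $C$ in Steps 1–5 depends on it. We claim that

$$
F_k\le\Psi_k\quad\text{on }\mathcal C,\qquad 0\le k\le N. \tag{7}
$$

This proves the theorem. Indeed, $(1+\lambda h)^N\le \mathrm e^{\lambda T}$, and $L\ge R+\rho-1$ gives $\varphi\le2d\,\mathrm e^{2-\rho}$ on $\mathcal C_0$.

We have $F_N=0$. Assume (7) for $k+1$, fix $x\in\mathcal C$, and put $S=\Psi_{k+1}(x)^{1/2}$. We must show that $F_k(x)\le(1+\lambda h)S^2$.

This is immediate if $S^2\ge A$, so suppose that $S^2<A$. Then $\mathcal E^2+\varphi(x)<1$. Since $\varphi(x)\ge \mathrm e^{1-L+|x|_\infty}$, and by the induction hypothesis at $x$,

$$
|x|_\infty\le L-1,\qquad \sqrt h\le\mathcal E\le S\le C,\qquad |e_{k+1}(x)|\le S. \tag{8}
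$$

Set

$$
Y=e_{k+1}(X),\qquad D=\|w_{k+1}(X)\|_2,\qquad q=|\hat v_k(x)-v(t_k,x)|.
$$

By (2) and (4), $|\mu|\le C(1+q)$ and $\sqrt h\,q\le C$.

**Step 1: $X$ is close to $G$.** For every $a\in\mathbb R^d$,

$$
|\Pi(x+a)-(x+a)|\le\sqrt d\,\delta+|a|^3 .
$$

Indeed, if $|a|\le1$, then by (8) no clipping occurs. If $|a|>1$, the left side is at most $|a|\le|a|^3$. Taking $a=h\mu+\sqrt h\,\Sigma\xi$ and using (3) and (5), we obtain

$$
\|X-G\|_2\le C\big(\delta+h^{3/2}+\sqrt h\,\varepsilon\big)\le Ch\,\mathcal E. \tag{9}
$$

In particular, $|\mathbb E(X-x)|\le h|\mu|+Ch\mathcal E\le Ch(1+q)$.

**Step 2: the induction hypothesis at $X$.** Taylor's formula gives

$$
\cosh(s+r)\le\cosh s+r\sinh s+r^2\mathrm e^{|r|}\cosh s .
$$

Together with $|\sinh s|\le\cosh s$, Step 1 and (5), this yields $\mathbb E\,\varphi(X)\le(1+Ch(1+q))\varphi(x)$. Therefore

$$
\mathbb E[Y^2]+\tfrac h4D^2=\mathbb E\,F_{k+1}(X)\le\mathbb E\,\Psi_{k+1}(X)\le\big(1+Ch(1+q)\big)S^2. \tag{10}
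$$

**Step 3: the predictor.** Apply Lemma 3 to $\psi=|w_{k+1}|$, which is bounded by $Ch^{-1/2}$. With (2), (5) and (8), we get

$$
\begin{aligned}
q&\le\mathbb E|w_{k+1}(X^0)|+\mathbb E|v(t_{k+1},X^0)-v(t_k,x)|\\
&\le C\big(D+\kappa^ph^{-1/2}+\sqrt h\big)\le C(D+S).
\end{aligned} \tag{11}
$$

Since $hq\le C$, the right side of (10) is at most $CS^2$. So (10) and (11) give

$$
\|Y\|_2+\sqrt h\,q\le CS. \tag{12}
$$

**Step 4: consistency.** We may assume that $\sqrt h\,Z=B_h$ for a Brownian motion $B$. Let $G_s=x+s\mu+\Sigma B_s$ for $0\le s\le h$, so that $G_h=G$. Itô's formula and equation (1) give

$$
u(t_{k+1},G)=u(t_k,x)-hf^u(t_k,x)+\sqrt h\,v(t_k,x)\cdot Z+\int_0^h\eta_s\,ds+\int_0^h\zeta_s\cdot dB_s,
$$

where

$$
\begin{aligned}
\eta_s&=f^u(t_k,x)-f^u+(\mu-b^u)\cdot\nabla u+\tfrac12\operatorname{tr}\big[(\Sigma\Sigma^*-\sigma^u(\sigma^u)^*)\nabla^2u\big],\\
\zeta_s&=(\Sigma-\sigma^u)^*\nabla u+v-v(t_k,x).
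\end{aligned}
$$

Functions written without arguments are evaluated at $(t_k+s,G_s)$.

By (2) and (8), $|\bar u_{k+1}(x)-u(t_k,x)|\le CS$. The Lipschitz property of the coefficients then gives

$$
\begin{gathered}
|\Sigma-\sigma^u(t_k,x)|\le CS,\qquad |\mu-b^u(t_k,x)|\le C(S+q),\\
|f(x,\bar u_{k+1}(x),\bar v_k(x))-f^u(t_k,x)|\le C(S+|w_k(x)|).
\end{gathered} \tag{13}
$$

Also $\|G_s-x\|_2\le C\sqrt h\le CS$, by (4). Since $\Sigma$, $\nabla u$ and $\nabla^2u$ are bounded, (2) and (13) imply

$$
\|\eta_s\|_2\le C(S+q),\qquad \|\zeta_s\|_2\le CS.
$$

Moreover, $\|u(t_{k+1},X)-u(t_{k+1},G)\|_2\le ChS$ by (9). Let $I$ be this difference plus $\int_0^h\eta_s\,ds$, and let $J=\int_0^h\zeta_s\cdot dB_s$. Since $\bar u_{k+1}(X)=Y+u(t_{k+1},X)$, we have shown that

$$
\bar u_{k+1}(X)=Y+u(t_k,x)-hf^u(t_k,x)+\sqrt h\,v(t_k,x)\cdot Z+I+J, \tag{14}
$$

with

$$
\|I\|_2\le Ch(S+q),\qquad \mathbb EJ=0,\qquad \|J\|_2\le C\sqrt h\,S .
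$$

Take expectations in (14). The definition of $\bar u_k(x)$ and (13) give

$$
|e_k(x)-\mathbb EY|\le Ch\big(S+q+|w_k(x)|\big). \tag{15}
$$

Next, multiply (14) by $Z$ and take expectations. The definition of $\bar v_k(x)$ gives

$$
\sqrt h\,w_k(x)-\mathbb E[YZ]=\mathbb E[(I+J)Z]+\mathbb E[\bar u_{k+1}(X)(\xi-Z)].
$$

By (12), $\|I+J\|_2\le C\sqrt h\,S$. By (3), (4) and (8), the last term has norm at most $C\varepsilon\le C\sqrt h\,S$. Hence

$$
\big|\sqrt h\,w_k(x)-\mathbb E[YZ]\big|\le C\sqrt h\,S. \tag{16}
$$

**Step 5: conclusion.** Inequalities (12), (15) and (16) are the hypotheses of Lemma 2 with $y=e_k(x)$ and $z=w_k(x)$. Thus

$$
F_k(x)\le\mathbb E[Y^2]+ChS(S+q).
$$

Insert (10), and use $S\le C$ and (11). For a constant $C_1$ independent of $\lambda$, we obtain

$$
F_k(x)\le S^2-\tfrac h4D^2+C_1hS(S+D)\le\big(1+(C_1+C_1^2)h\big)S^2,
$$

because $C_1SD\le\frac14D^2+C_1^2S^2$. The choice $\lambda=C_1+C_1^2$ closes the induction. This proves (7), and hence Theorem 1 and Theorem A. ∎

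## 5. Two remarks

**Remark 1 (drift independent of the gradient).** If $b$ does not depend on $z$, replacing $\hat v_k(x)$ by $v(t_k,x)$ does not change $\bar u$ or $\bar v$. Then $q=0$, Lemma 3 is not needed, and the term $\kappa^p/\sqrt h$ can be deleted from $\mathcal E$. This recovers the corresponding statement in [DM06, §4.1].

**Remark 2 (small $R$).** The constant in Theorem A cannot stay bounded as $R\to0$. Take $d=1$, $b=f=0$, $\sigma=1$, $\rho=1$ and $R\le1$. Let $H\ge0$ be smooth, nonzero and supported in $[3,4]$. Then $H$ vanishes on $\mathcal C$, so $\bar u_0(0)=0$, while $u(0,0)=\mathbb E\,H(\sqrt T Z)>0$. Yet the bracket in Theorem A tends to $0$ when $R,h\to0$, $\delta=h^2$ and $M\to\infty$ fast enough. Theorem A must therefore be read with $R$ fixed or bounded below, as we have done.
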